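\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\tz{\mathbb T}
\def\ez{\epsilon}\def\lz{\lambda}\def\ls{\lesssim}
\def\cm{\mathcal M}\def\ca{\mathcal A}\def\cq{\mathcal Q}
\def\supp{\operatorname{supp}}\def\one{\mathbf 1}

\begin{document}

\title{\bf Weak Type $(1,1)$ for Anisotropic Singular Integrals in Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Only some product singular integrals are of weak type $(1,1)$. We show that, for any number of parameters and arbitrary expansive dilations, this property is governed by the width $W_m(\ez)$ of the multiplier $m$. This is the largest number of mutually incomparable ranges of scales on which $m$ has a mixed second difference exceeding $\ez$. Weak type $(1,1)$ forces $W_m(\ez)$ to grow at most like a power of $1/\ez$. Conversely, growth like a small power implies weak type $(1,1)$ for every product $A_1$ weight. In two parameters the threshold power is exactly $1$. We deduce necessary and sufficient conditions for the smooth Littlewood--Paley projection onto an arbitrary set of scales, and for every rational, semialgebraic or, more generally, tame Marcinkiewicz multiplier.
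\end{abstract}

\section{Introduction}

Singular integrals adapted to independent dilations of several groups of variables go back to R.~Fefferman and Stein \cite{fs}; see also \cite{nrs,ns}. Li, Bownik, Yang and Zhou \cite{lbyz} carried this theory over to the expansive dilations of \cite{b}, with weighted bounds on $L^p$ for $1<p<\infty$ and on product Hardy spaces. The classical estimate that is lost is the weak type $(1,1)$, which already fails for the double Hilbert transform. Its known substitutes, on Hardy spaces and on Orlicz classes \cite{f,bp}, concern whole classes of operators. Yet these classes contain many operators that are of weak type $(1,1)$, such as one-parameter singular integrals with mixed homogeneity \cite{r,b}. This raises the question of which ones are.

Answers are known for special families. Phong and Stein \cite{ps} decided when the composition of an isotropic and a parabolic singular integral is of weak type $(1,1)$; larger algebras of such compositions are studied in \cite{nrsw}. Berkson, Bourgain, Pe\l czy\'nski and Wojciechowski \cite{bbpw} treated the rational multipliers of canonical Sobolev projections, of order two or in dimension two. They also showed that certain multipliers $f(\xi_1\xi_2)$ are not of weak type $(1,1)$. For maximal functions, Stokolos \cite{s1,s2} proved that a translation invariant family of dyadic rectangles gives weak type $(1,1)$ exactly when it is a finite union of chains.

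This paper gives a counterpart of Stokolos's theorem for arbitrary smooth product singular integrals, with any number $k\ge2$ of parameters. We work with their multipliers.

\begin{defn}\label{d1}
For $1\le l\le k$, let $A_l$ be an expansive dilation of $\rr^{n_l}$, that is, a real matrix whose eigenvalues have modulus greater than $1$. Let $A_l^*$ be its transpose. Fix an open centered ellipsoid $\Delta_l^*$ whose closure lies in $A_l^*\Delta^*_l$ (see \cite[Lemma 2.2]{b}). The {\it scale} $\ell_l(\xi_l)$ of $\xi_l\ne0$ is the integer $s$ with $\xi_l\in (A_l^*)^{s+1}\Delta_l^*\setminus (A_l^*)^{s}\Delta_l^*$.

Put $\Omega\equiv\prod_l(\rr^{n_l}\setminus\{0\})$. We call $m\in C^\infty(\Omega)$ a {\it product multiplier} if the functions
\[
m\big((A_1^*)^{s_1}\xi_1,\dots,(A_k^*)^{s_k}\xi_k\big),\qquad s\in\zz^k,
\]
and each of their derivatives are uniformly bounded on compact subsets of $\Omega$. The operator $T_m$ is given by $\widehat{T_mf}=m\widehat f$.
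\end{defn}

For $n_l=1$ and $A_l=2$ these are the smooth Marcinkiewicz multipliers.

\begin{defn}\label{d2}
For $\xi,\eta\in\Omega$ and $E\subset\{1,\dots,k\}$, let $\xi^E$ be obtained from $\xi$ by replacing $\xi_l$ with $\eta_l$ for $l\in E$. For $i\ne j$ put
\[
D_{ij}m(\xi,\eta)\equiv m(\xi)-m(\xi^{\{i\}})-m(\xi^{\{j\}})+m(\xi^{\{i,j\}}).
\]
Let $I,J\subset\zz$ be finite intervals and $\ez\ge0$. The rectangle $I\times J$ is {\it $\ez$-active} for $(i,j)$ if $|D_{ij}m(\xi,\eta)|>\ez$ for some $\xi,\eta$ with $\ell_i(\xi_i),\ell_i(\eta_i)\in I$ and $\ell_j(\xi_j),\ell_j(\eta_j)\in J$. Rectangles $I_\nu\times J_\nu$, $1\le\nu\le N$, form an {\it antichain} if
\[
I_1<I_2<\dots<I_N,\qquad J_1>J_2>\dots>J_N,
\]
where $I<I'$ means $\max I<\min I'$. The {\it width} $W_m(\ez)$ is the supremum, over all pairs $(i,j)$, of the lengths of antichains of rectangles that are $\ez$-active for $(i,j)$. The width $W_c(\ez)$ of a function $c$ on $\zz^k$, or on a box in $\zz^k$, is defined in the same way, each integer being its own scale.
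\end{defn}

Let $\ca_1$ be the class of product $A_1$ weights (see Section 2). We say that $T$ is of {\it weak type $(1,1)$ for $w$} if $w(\{|Tf|>\alpha\})\le C\alpha^{-1}\int|f|w$ for all $f\in L^2$ and $\alpha>0$. The best constant is denoted by $\|T\|_w$. If no weight is named, then $w=1$.

\begin{thm}\label{t1}
Let $m$ be a product multiplier such that $T_m$ is of weak type $(1,1)$. Then $W_m(\ez)\le C\ez^{-\Theta}$ for $0<\ez\le1$, where $\Theta$ depends only on $n_1,\dots,n_k$. If $k=2$, then $W_m(\ez)\le C\ez^{-1}\log(2/\ez)$.
\end{thm}

\begin{thm}\label{t2}
Let $m$ be a product multiplier with $W_m(\ez)\le C\ez^{-\theta}$ for $0<\ez\le 1$. Assume that $0<\theta\le k^{-4}$, or that $k=2$ and $0<\theta<1$. Then $T_m$ is of weak type $(1,1)$ for every $w\in\ca_1$.
\end{thm}

For two large classes the gap between these theorems closes. To describe the first, fix $\varphi^{(l)}\in C_c^\infty(A_l^*\Delta_l^*)$ with $0\le\varphi^{(l)}\le1$ and $\varphi^{(l)}=1$ on $\Delta_l^*$. Put $\varphi^{(l)}_s\equiv\varphi^{(l)}((A_l^*)^{-s}\cdot)$ and $\psi^{(l)}_s\equiv\varphi^{(l)}_{s+1}-\varphi^{(l)}_s$. For bounded $c:\zz^k\to\mathbb C$ let
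\[
m_c(\xi)\equiv\sum_{s\in\zz^k}c(s)\prod_{l=1}^k\psi^{(l)}_{s_l}(\xi_l).
\]
When $c=\one_S$, this is the smooth Littlewood--Paley projection onto $S$.

For the second class let $n_l=1$ and $A_l=2$. We call $m$ {\it tame} if it is definable in the o-minimal structure $\rr_{\rm an}^{\rr}$ of \cite{m}. Rational and semialgebraic functions are tame. So are finite products of symbols that are real analytic off the origin and invariant under expansive diagonal dilation groups. For bounded tame $m$ and $a\in\rr^k$, the limit
\[
m^a(\xi)\equiv\lim_{t\to\infty}m(t^{a_1}\xi_1,\dots,t^{a_k}\xi_k)
\]
exists for all $\xi\in\Omega$.

\begin{thm}\label{t3}
{\rm(i)} Let $c:\zz^k\to\mathbb C$ take finitely many values. Then $T_{m_c}$ is of weak type $(1,1)$ if and only if $W_c(0)<\infty$.

{\rm(ii)} For a tame product multiplier $m$ on $\rr^k$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $T_m$ is of weak type $(1,1)$;
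\item[\rm(b)] $W_m(\ez)\le C\log(2/\ez)$ for $0<\ez\le1$;
\item[\rm(c)] for all $i\ne j$, the set $\Gamma_{ij}\equiv\{(a_i,a_j):a\in\rr^k,\ D_{ij}m^a\not\equiv0\}$ lies in finitely many lines through the origin, none of which has negative slope.
\end{itemize}

In both cases, weak type $(1,1)$ implies weak type $(1,1)$ for every $w\in\ca_1$.
\end{thm}

\begin{rem}
(i) Suppose that $m$ is invariant under $((A_1^*)^{u_1},\dots,(A_k^*)^{u_k})$, where $u\in\zz^k$ and $u_iu_j<0$. Translates of any active rectangle then form an infinite antichain. So weak type $(1,1)$ forces $D_{ij}m\equiv0$.

(ii) The symbol $\xi_1(\xi_1^2+\xi_2^2)^{-1/2}\,\xi_2(\xi_1^2+\xi_2^4)^{-1/4}$ violates (c), since $m^a=\operatorname{sgn}(\xi_1\xi_2)$ for $a_2<a_1<2a_2$. Its square satisfies (c). This is the phenomenon found in \cite{ps}.

(iii) For general $m$, Theorems \ref{t1} and \ref{t2} do not amount to a single necessary and sufficient condition. When $k=2$, both behaviors occur at the critical power $1$ (Remark \ref{r3}). When $k\ge3$, we do not know the best values of $\theta$ and $\Theta$.
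\end{rem}

Section 2 collects the facts that we use, and Sections 3, 4 and 5 contain the proofs of the three theorems. Theorem \ref{t1} rests on a periodic variant of Stokolos's test functions. It is brought to $T_m$ by transference in the manner of de Leeuw \cite{dl} and by a lacunary substitution like that of Bourgain \cite{bo}. The main step toward Theorem \ref{t2} is combinatorial: an array of small width is close to a sum of few arrays, each carried by a monotone sequence of boxes (Lemma \ref{l43}). Each of these gives an operator adapted to a single chain of rectangles, as in \cite{r,cvww}. Our chains may stand still in some variables for arbitrarily long, so H\"ormander's condition can fail for them. We handle this by a piecewise polynomial expansion, combined with a truncation of tails akin to \cite[Lemma 3.5.1]{ns} and \cite[Lemma 3.1]{lbyz}.

Below, $e(t)\equiv e^{2\pi it}$, $\tz\equiv\rr/\zz$, and $f\ls g$ means $f\le Cg$. Constants may depend on the dilations, on $m$ and on $w$.

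\section{Preliminaries}

Let $b_l\equiv|\det A_l|$. As in \cite{b}, fix open centered ellipsoids $B^{(l)}_s=A_l^sB^{(l)}_0$, $s\in\zz$. They increase with $s$, have measure $b_l^s$, and satisfy $B^{(l)}_s+B^{(l)}_s\subset B^{(l)}_{s+\sigma}$ for a fixed $\sigma$. Fix $\lz>1$ below the moduli of all eigenvalues of all $A_l$. Then
\begin{equation}\label{e21}
\|A_l^{-s}\|\ls\lz^{-s}\qquad(s\ge0).
\end{equation}
The next lemma is the construction of Christ \cite{c}, in the form \cite[Lemma 4.1]{lbyz}, with each generation repeated a fixed number of times.

\begin{lem}\label{l21}
There are an integer $u$ and partitions $\cq^{(l)}_s$, $s\in\zz$, of $\rr^{n_l}$ up to null sets, such that $\cq^{(l)}_{s+1}$ refines $\cq^{(l)}_s$ and each $Q\in\cq_s^{(l)}$ has a point $x_Q$ with $x_Q+B^{(l)}_{-s-u}\subset Q\subset x_Q+B^{(l)}_{-s+u}$.
\end{lem}

Let $\cm$ be the maximal operator over all translates of the sets $\prod_lB^{(l)}_{s_l}$. A weight $w$ belongs to $\ca_1$ if $\cm w\ls w$ almost everywhere. Almost all slices of $w$ along each factor are then anisotropic $A_1$ weights, uniformly. Applying the one-parameter theorems \cite[Theorem 2.5]{bh} and \cite[Lemma 4.3]{lbyz} to the slices gives the following.

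\begin{lem}\label{l22}
Let $w\in\ca_1$ and $\rho\in C_c^\infty(\rr^{n_1}\setminus\{0\})$, and let $\widetilde P_s$ have multiplier $\rho((A_1^*)^{-s}\xi_1)$. Then $\cm$ is bounded on $L^2(w)$, and $f\mapsto(\sum_s|\widetilde P_sf|^2)^{1/2}$ is bounded on $L^2(w)$ and on $L^2(w^{-1})$.
\end{lem}

The summation lemma of Stein and N.~Weiss \cite{sw} implies that
\begin{equation}\label{e22}
\Big\|\sum_nT_n\Big\|_w^q\le C_q\sum_n\|T_n\|_w^q\qquad(0<q<1).
\end{equation}

Two properties of widths are immediate. First, $W_{c+c'}(0)\le W_c(0)+W_{c'}(0)$. Second, if we keep every $g$-th rectangle of an antichain, the rectangles that remain are at distance at least $g$ in both coordinates. They still form an antichain after being enlarged on all sides by less than $g/2$. We refer to this as {\it thinning}.

Finally, $\psi^{(l)}_s$ is supported at the scales $s$ and $s+1$. Fix $\xi_l^\circ\in A_l^*\Delta_l^*\setminus\supp\varphi^{(l)}$. The point $(A_l^*)^s\xi_l^\circ$ has scale $s$, and $\psi^{(l)}_{s'}$ takes there the value $1$ if $s'=s$ and $0$ otherwise. Hence
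\begin{equation}\label{e23}
m_c\big((A_1^*)^{s_1}\xi^\circ_1,\dots,(A_k^*)^{s_k}\xi^\circ_k\big)=c(s).
\end{equation}

\section{Proof of Theorem \ref{t1}}

We begin with well separated antichains. Split the $k$ factors into three groups, the last possibly empty, and let $X,Y,Z$ be their products. All frequencies in the next lemma have a nonzero component in each factor of their group.

\begin{lem}\label{l31}
If $T_m$ is of weak type $(1,1)$, there is a constant $C_m$ with the following property. Let $g\ge C_m\log(2N)$ and $\zeta\in Z$, and let $\alpha_\nu^\sigma\in X$, $\beta_\nu^\sigma\in Y$ for $1\le\nu\le N$, $\sigma\in\{0,1\}$. Assume that in each factor of $X$ the scales of $\alpha^0_{\nu+1},\alpha^1_{\nu+1}$ exceed those of $\alpha_\nu^0,\alpha_\nu^1$ by at least $g$, and likewise for $\beta$. If
\begin{equation}\label{e31}
\Big|\sum_{\sigma,\tau}(-1)^{\sigma+\tau}m(\alpha_\nu^\sigma,\beta_{N+1-\nu}^\tau,\zeta)\Big|\ge\ez\qquad(1\le\nu\le N),
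\end{equation}
then $N\ez\le C_m$.
\end{lem}

\begin{proof}
We omit $\zeta$ from the notation.

{\it Step 1. A model on a torus.} Choose $\tilde\alpha_0,\dots,\tilde\alpha_N\in X$ such that, in each factor, the scale of $\tilde\alpha_\nu$ lies at least $\lfloor g/2\rfloor$ above those of $\alpha^\sigma_\nu$ and at least $\lfloor g/2\rfloor$ below those of $\alpha^\sigma_{\nu+1}$. Choose $\tilde\beta_\nu$ likewise. For $\sigma,\tau\in\{0,1\}^N$ let
\[
\omega\equiv(\tilde\alpha_0,\alpha_1^{\sigma_1},\tilde\alpha_1,\dots,\alpha_N^{\sigma_N},\tilde\alpha_N),\qquad
\omega'\equiv(\tilde\beta_0,\beta_1^{\tau_1},\tilde\beta_1,\dots,\beta_N^{\tau_N},\tilde\beta_N).
\]
We attach these frequencies to the variables $z=(z_0,u_1,v_1,\dots,u_N,v_N)\in\tz^{2N+1}$ and to a second copy $z'$. For $0\ne n\in\zz^{2N+1}$, put $n\cdot\omega\equiv\sum_an_a\omega_a$, and let ${\rm top}(n)$ be the last nonzero term of this sum. Define ${\rm top}(n')$ using $\omega'$. Let $T^\omega$ and $\widetilde T$ multiply the character $e(n\cdot z+n'\cdot z')$ by $m(n\cdot\omega,n'\cdot\omega')$ and by $m({\rm top}(n),{\rm top}(n'))$, respectively.

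On $\tz^2=[0,1)^2$ put
\[
H(u,v)\equiv4\cdot\one\{0\le v<(1+\cos2\pi u)/4\}.
\]
Then $\int H\,dv=1+\cos2\pi u$, the set $\{H=4\}$ has measure $1/4$, and $H=0$ for $v\ge1/2$. With $H_\nu\equiv H(u_\nu,v_\nu)$ and $H'_\nu\equiv H(u'_\nu,v'_\nu)$, let
\[
P\equiv e(z_0+z_0')\prod_{\nu=1}^NH_\nu H_\nu',\qquad\text{so that }\|P\|_1=1.
\]
Write $\prod_\nu H_\nu=1+\sum_\nu(H_\nu-1)\prod_{a<\nu}H_a$, and similarly for $H'$. This gives
\begin{equation}\label{e32}
\widetilde TP=e(z_0+z'_0)\sum_{\nu,\mu=0}^N\Big(\prod_{1\le a<\nu}H_a\prod_{1\le a<\mu}H'_a\Big)U_{\nu\mu}.
\end{equation}
Here $U_{\nu\mu}$ is obtained from $(H_\nu-1)(H'_\mu-1)$ by a Fourier multiplier bounded by $\|m\|_\infty$, and a factor with index $0$ is read as $1$. The function $U_{\nu\mu}$ depends only on $u_\nu,v_\nu,u'_\mu,v'_\mu$ and on $\sigma_\nu,\tau_\mu$.

{\it Step 2. We have $\|\widetilde TP\|_{1,\infty}\ls1$, uniformly in $N,\sigma,\tau$.} Let $H^\sharp$ be the Fej\'er mean of $H$ of degree $D\equiv N^6$. It is nonnegative, has mean $1$, and satisfies $\|H-H^\sharp\|_2\ls D^{-1/2}$. Define $P^\sharp$ using $H^\sharp$, so that $\|P^\sharp\|_1=1$. In each term of \eqref{e32} the factors depend on separate variables. Therefore
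\[
\|\widetilde T(P-P^\sharp)\|_1\ls N^3D^{-1/2}=1.
\]

Next, group the frequencies $(n,n')$ of $P^\sharp$ according to the position and value of the last nonzero entries of $n$ and $n'$. There are $O(N^2D^2)$ groups, and the part $P_G$ of $P^\sharp$ belonging to a group satisfies $\|P_G\|_1\le1$. On a group, $(\gamma,\gamma')\equiv({\rm top}(n),{\rm top}(n'))$ is constant. Rescale each factor so that $(\gamma,\gamma')$ has scale $0$. Multiplication by a nonzero integer does not lower the scale. So by \eqref{e21}, every point $(n\cdot\omega,n'\cdot\omega')$ of the group now lies within $\delta\equiv CD\lz^{-g/2}$ of $(\gamma,\gamma')$. If $C_m$ is large, then $\delta$ is small and $N^2D^2\delta\le1$.

By Definition \ref{d1}, on this $\delta$-ball the function $m-m(\gamma,\gamma')$ agrees with the Fourier transform of a function of $L^1$ norm $O(\delta)$: multiply by a cutoff of radius $2\delta$ and dilate. Hence $(T^\omega-\widetilde T)P_G$ is a superposition of translates of $P_G$ with total mass $O(\delta)$. Summing over the groups, $\|(T^\omega-\widetilde T)P^\sharp\|_1\ls1$.

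It remains to bound $T^\omega P^\sharp$. Take a Schwartz function $\phi$ with $\phi\ge1$ on the unit cube, and for $x=(x_X,x_Y,x_Z)$ put
\[
f_{z,z'}(x)\equiv P^\sharp(z+\omega\cdot x_X,\,z'+\omega'\cdot x_Y)\,e(\zeta\cdot x_Z)\,\phi(x/r).
\]
Here $\omega\cdot x_X$ has entries $\omega_a\cdot x_X$. The finitely many frequencies involved lie in $\Omega$, where $m$ is continuous. So, as $r\to\infty$, $T_mf_{z,z'}$ differs by a uniform $o(1)$ from the same expression with $T^\omega P^\sharp$ in place of $P^\sharp$. Apply the weak type inequality to $f_{z,z'}$, restrict $x$ to the cube of side $r$, and average over $(z,z')$. This gives $\|T^\omega P^\sharp\|_{1,\infty}\ls\|P^\sharp\|_1=1$, and Step 2 follows.

{\it Step 3. The lower bound.} For $1\le\nu\le N$ and $\mu=N+1-\nu$, let
\[
S_\nu\equiv\{H_a=4\text{ for }a<\nu,\ \ H'_a=4\text{ for }a<\mu,\ \ v_\nu\ge1/2,\ \ v'_\mu\ge1/2\}.
\]
These sets are disjoint and have measure $4^{-N}$. Fix all entries of $\sigma,\tau$ except $\sigma_\nu,\tau_\mu$, and form $\sum_{\sigma_\nu,\tau_\mu}(-1)^{\sigma_\nu+\tau_\mu}\widetilde TP$. Only $U_{\nu\mu}$ contributes, and only through the part of $(H_\nu-1)(H'_\mu-1)$ that is constant in $v_\nu$ and $v'_\mu$. That part is $\cos2\pi u_\nu\cos2\pi u'_\mu$. So on $S_\nu$ the alternating sum has modulus $4^{N-1}|V(u_\nu,u'_\mu)|$, where $V$ is a trigonometric polynomial with four terms. By \eqref{e31}, one of its coefficients has modulus at least $\ez/4$.

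Since $\|V\|_\infty\le2\|V\|_2$, we have $|V|\ge\|V\|_2/2\ge\ez/8$ on a set of measure at least $3/16$. The set $S_\nu$ places no restriction on $(u_\nu,u'_\mu)$. Thus on at least $3/16$ of $S_\nu$, one of the four choices of $(\sigma_\nu,\tau_\mu)$ gives $|\widetilde TP|\ge4^{N-1}\ez/32$. Averaging over $\sigma,\tau$ and summing over $\nu$, we find $\sigma,\tau$ with
\[
\big|\{|\widetilde TP|\ge4^{N-1}\ez/32\}\big|\ge\tfrac3{64}N4^{-N}.
\]
By Step 2, $N\ez\ls1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take an antichain of $W$ rectangles that are $\ez$-active for $(i,j)$, with witnesses $(\xi^\nu,\eta^\nu)$. If $k=2$, thin it with $g=\lceil C_m\log(2W)\rceil$ and apply Lemma \ref{l31}, listing the $j$-th components in reverse order. This gives $W\ez\ls\log(2W)$, which implies the asserted bound.

Now let $k\ge3$ and $l\ne i,j$. Divide each scale of $\rr^{n_l}\setminus\{0\}$ into $O(\ez^{-n_l})$ cells, so small that moving $\xi_l$ within a cell changes $D_{ij}m$ by at most $\ez/(2k)$. Among $N$ points $\xi^\nu_l$, either $N^{1/2}$ lie in one cell, or the points occupy $\gtrsim\ez^{n_l}N^{1/2}$ different scales. In the first case, keep those points and replace them by a single point. In the second, the Erd\H os--Szekeres theorem gives a subsequence with strictly monotone scales. In either case $\gtrsim\ez^{n_l/2}N^{1/4}$ terms remain.

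After doing this for every $l\ne i,j$, we have $W'\gtrsim\ez^{n_1+\dots+n_k}W^{4^{-k}}$ terms, each with $|D_{ij}m|\ge\ez/2$. Put the factors with increasing scales in $X$, those with decreasing scales in $Y$, and the constant ones in $Z$. Thinning and Lemma \ref{l31} give $W'\ez\ls\log(2W')$. Hence $W\ls\ez^{-\Theta}$.
\end{proof}

\begin{rem}\label{r3}
Let $k=2$, let $c(2s,-2s)=c_s>0$ for $s\ge2$, and let $c=0$ elsewhere. By \eqref{e23} and the location of the supports,
\[
\#\{s:c_s>\ez\}\le W_{m_c}(\ez)\le2\,\#\{s:c_s>\ez/4\}.
\]
If $c_s=s^{-1}(\log s)^{-2}$, the kernel of $T_{m_c}$ is integrable. If $c_s=s^{-1}(\log s)^2$, then $T_{m_c}$ is not of weak type $(1,1)$, by Theorem \ref{t1}. In both cases $W_{m_c}(\ez)=\ez^{-1+o(1)}$.
\end{rem}

\section{Proof of Theorem \ref{t2}}

We first treat the operators attached to one chain of scales.

\begin{lem}\label{l41}
There is an integer $M$, depending only on the dilations, with the following property. Let $\Sigma\subset\zz$ be finite, let $h_2,\dots,h_k:\Sigma\to\zz$ be nondecreasing, and let
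\begin{equation}\label{e41}
\mu(\xi)=\sum_{s\in\Sigma}p_s\big((A_1^*)^{-s}\xi_1\big)\prod_{l=2}^k\Phi_{l,s}\big((A_l^*)^{-h_l(s)}\xi_l\big).
\end{equation}
Assume that $\supp p_s\subset\supp\psi^{(1)}_0$, that $\supp\Phi_{l,s}\subset(A_l^*)^2\Delta_l^*$, and that all these functions have $C^M$ norm at most $1$. Then $\|T_\mu\|_w\le C$ for $w\in\ca_1$, where $C$ depends only on $w$ and the dilations.
\end{lem}

\begin{proof}
Write $x=(x_1,y)$, $h=(h_2,\dots,h_k)$ and $b=b_2\cdots b_k$. For $t=(t_2,\dots,t_k)$ put $B'_t\equiv\prod_lB^{(l)}_{t_l}$ and $\cq'_t\equiv\prod_l\cq^{(l)}_{t_l}$, and let $y_{Q'}$ be the center of $Q'\in\cq'_t$ given by Lemma \ref{l21}. An integer added to $t$ is added to each coordinate. We have $T_\mu=\sum_sP_s\otimes G_s$, where $P_s$ and $G_s$ are convolutions in $x_1$ and in $y$. Their kernels are denoted by the same letters.

Fix $J$ such that $\gamma\equiv\lz^{-J}b$ satisfies $\gamma b^2<1$. Then fix $M\ge J$ so large that convolution with
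\[
K_s(x_1)\equiv b_1^s(1+|A_1^sx_1|)^{-M/2}
\]
is dominated by the maximal operator of $A_1$. Below, a polynomial is a polynomial in $y$ of degree at most $J$. By Lemma \ref{l21} and rescaling, the orthogonal projection onto polynomials in $L^2(Q')$ has kernel $O(|Q'|^{-1})$.

{\it Step 1. Expansion of $G_s$.} For $d\ge0$ and $y'\in Q'\in\cq'_{h(s)+d}$, define $G_{s,d}(y,y')$ as follows. If $y-y_{Q'}\in B'_{d-h(s)}$, it is the value at $y'$ of the polynomial projection of $G_s(y-\cdot)$ on $Q'$. Otherwise it is $0$.

Rescale so that $h(s)=0$. Then the derivatives of $G_s$ of order at most $J+1$ are $O((1+|y|)^{-M})$. Also $Q'$ has diameter $O(\lz^{-d})$, and $B'_d$ contains a ball of radius $\gtrsim\lz^d$. By Taylor's formula, $|G_{s,d}(y,y')-G_s(y-y')|\ls\lz^{-Jd}$ everywhere.

Put $S_{s,d}\equiv G_{s,d}-G_{s,d-1}$, with $G_{s,-1}\equiv0$. Undoing the rescaling, we obtain
\begin{equation}\label{e42}
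|S_{s,d}(y,y')|\ls\gamma^d\,|U_{s,d}|^{-1}\one_{U_{s,d}}(y-y'),\qquad U_{s,d}\equiv B'_{C_0+d-h(s)},
\end{equation}
for a constant $C_0$. Moreover, $S_{s,d}(y,\cdot)$ is a polynomial on each member of $\cq'_{h(s)+d}$. Thus
\[
T_\mu=\sum_{d\ge0}\gamma^dT_d,\qquad T_d\equiv\gamma^{-d}\sum_sP_s\otimes S_{s,d}.
\]
By \eqref{e22}, it suffices to show that $\|T_d\|_w\ls b^{2d}$.

{\it Step 2. The bound on $L^2(w)$.} Take $\widetilde P_s$ as in Lemma \ref{l22}, with $\rho$ real and equal to $1$ on $\supp\psi_0^{(1)}$. Then $P_s=\widetilde P_sP_s\widetilde P_s$, and \eqref{e42} gives
\[
|\langle T_df,g\rangle|\ls\sum_s\int\cm(\widetilde P_sf)\,|\widetilde P_sg|\ls\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]

{\it Step 3. The Calder\'on--Zygmund decomposition.} Choose a path $\pi(t)=(\pi_1(t),\pi'(t))\in\zz^k$, $t\in\zz$, with the following properties. Each step raises one coordinate by $1$. All coordinates tend to $\pm\infty$ as $t\to\pm\infty$. For each $s\in\Sigma$, the path passes through $(s,h(s)+d)$ at some time $t_s$. The partitions $\cq^{(1)}_{\pi_1(t)}\times\cq'_{\pi'(t)}$ are nested, and each member has measure comparable to that of its parent.

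Given $f$ and $\alpha>0$, select the maximal members $R=Q\times Q'$ of these partitions on which the mean of $|f|$ exceeds $\alpha$. These means are $O(\alpha)$, and $|f|\le\alpha$ almost everywhere outside $\bigcup R$. Let $\beta_R$ be $f\one_R$ minus its projection in $L^2(R)$ onto polynomials in $y$. That projection is $O(\alpha)$. Since $w\in\ca_1$,
\[
\alpha\,w(R)+\int|\beta_R|w\ls\int_R|f|w.
\]
Hence $f_0\equiv f-\sum\beta_R$ satisfies $\int|f_0|^2w\ls\alpha\int|f|w$, and Step 2 takes care of $T_df_0$.

If $R$ belongs to the partition at time $t$, put
\[
R^*\equiv\big(x_Q+B^{(1)}_{C_1-\pi_1(t)}\big)\times\big(y_{Q'}+B'_{C_1+2d-\pi'(t)}\big),
\]
with $C_1$ a large constant. Then $w(\bigcup R^*)\ls b^{2d}\alpha^{-1}\int|f|w$. We claim that outside $R^*$,
\begin{equation}\label{e43}
\gamma^{-d}|(P_s\otimes S_{s,d})\beta_R|\ls\lz^{-|s-\pi_1(t)|}\,\big(K_s\otimes|U_{s,d}|^{-1}\one_{U_{s,d}}\big)*|\beta_R|.
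\end{equation}

Suppose that $t_s\le t$. Then $s\le\pi_1(t)$, and $S_{s,d}(y,\cdot)$ is a polynomial on $Q'$. So, for each $y$, the function $S_{s,d}\beta_R(\cdot,y)$ is supported in $Q$ and has integral zero. For $x_1'\in Q$, \eqref{e21} gives
\[
|P_s(x_1-x_1')-P_s(x_1-x_Q)|\ls\lz^{s-\pi_1(t)}K_s(x_1-x_1'),
\]
and \eqref{e43} follows.

Suppose that $t_s>t$. Then $s\ge\pi_1(t)$ and $h(s)+d\ge\pi'(t)$. By \eqref{e42}, the left side of \eqref{e43} vanishes unless $y$ lies in the second factor of $R^*$. In that case $x_1$ lies outside the first factor. So for $x_1'\in Q$ we have $x_1-x_1'\notin B^{(1)}_{-\pi_1(t)}$, and therefore $|P_s(x_1-x_1')|\ls\lz^{\pi_1(t)-s}K_s(x_1-x_1')$. This proves the claim.

Integrating \eqref{e43} against $w$ and summing in $s$, we get
\[
\int_{(R^*)^c}|T_d\beta_R|\,w\ls\int|\beta_R|\,\cm w\ls\int_R|f|w.
\]
Chebyshev's inequality now gives $\|T_d\|_w\ls b^{2d}$.
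\end{proof}

We turn to the combinatorial part. A {\it box} is a product of finite intervals of $\zz$, and an {\it array} is a complex function on a box.

\begin{defn}
A sequence of nonempty boxes is {\it monotone} if, in each coordinate, both endpoints are nondecreasing. A {\it string} is an array $\sum_n\gamma_n\one_{B_n}$, where $(B_n)$ is a monotone sequence of pairwise disjoint boxes.
\end{defn}

\begin{lem}\label{l42}
Every string $F$ satisfies $W_F(0)\le4$.
\end{lem}

\begin{proof}
If $D_{ij}F(u,v)\ne0$, then $D_{ij}\one_{B_n}(u,v)\ne0$ for some $n$. So the real rectangle spanned by $(u_i,u_j)$ and $(v_i,v_j)$ contains a corner of the $(i,j)$-projection of $B_n+[-\frac12,\frac12]^k$. The corners of each of the four types are nondecreasing in $n$ in both coordinates. Hence at most one member of an antichain contains a corner of a given type.
\end{proof}

\begin{lem}\label{l43}
Let $c$ be an array in $k\ge1$ variables, let $\ez\ge0$, and let $W_c(\ez)\le W$, with widths read as $0$ if $k=1$. Then there is a sum $\tilde c$ of at most $C_k(W+1)^a$ strings, each bounded by $C_k\|c\|_\infty$, such that
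\[
\|c-\tilde c\|_\infty\le C_k(W+1)^{a'}\ez.
\]
One may take $a=a'=k(k-1)$. If $k=2$, one may take $a=1$ and $a'=0$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, then $c$ is itself a string. Let $k\ge2$, and write the variable as $(v_1,v')$ with $0\le v_1\le L$.

{\it Heights.} For $j\ge2$, consider sequences of rectangles $[s_\nu,s_\nu']\times[t_\nu',t_\nu]$ that are $\ez$-active for $(1,j)$ and satisfy $s'_\nu\le s_{\nu+1}$ and $t'_\nu\ge t_{\nu+1}$. Let $h_j(s,t)$ be the greatest length of such a sequence inside $(-\infty,s]\times[t,\infty)$. Both sides of an active rectangle have at least two points, so alternate terms of such a sequence form an antichain. Hence $0\le h_j\le2W$. The function $h_j$ is nondecreasing in $s$ and nonincreasing in $t$. If $[s,s']\times[t',t]$ is active, appending it shows that $h_j(s',t')>h_j(s,t)$. Therefore
\begin{equation}\label{e44}
\text{no rectangle on which $h_j$ is constant is $\ez$-active for $(1,j)$.}
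\end{equation}

Fix a {\it label} $\mathbf p=(p_j,q_j)_{j\ge2}$ with entries in $\{0,\dots,2W\}$. For $0\le s<L$ put
\[
J_j(s)\equiv\{t:h_j(s,t)=p_j,\ h_j(s+1,t)=q_j\},\qquad C(s)\equiv\prod_{j\ge2}J_j(s).
\]
Suppose that $s\le s'$, $t'\le t$, $t\in J_j(s)$ and $t'\in J_j(s')$. By the monotonicity of $h_j$, we have $[t',t]\subset J_j(s'')$ for all $s''\in[s,s']$. It follows that the nonempty $C(s)$ form a monotone sequence of boxes, and that $\{s:v'\in C(s)\}$ is an interval for each $v'$. By telescoping,
\[
c(v)=c(0,v')+\sum_{\mathbf p}c_{\mathbf p}(v),\qquad
c_{\mathbf p}(v)\equiv\sum_{s<v_1}\big(c(s+1,v')-c(s,v')\big)\one_{C(s)}(v').
\]
The induction hypothesis applies to $c(0,\cdot)$. There are at most $(2W+1)^{2(k-1)}$ labels, and $2(k-1)+(k-1)(k-2)=k(k-1)$. So it suffices to approximate each $c_{\mathbf p}$ in the required way with the exponent $(k-1)(k-2)$.

{\it Case (i): $S\equiv\{j:p_j<q_j\}$ is nonempty.} For $j\in S$ the intervals $J_j(s)$ are pairwise disjoint, and so the nonempty ones are strictly increasing. For each $s$ with $C(s)\ne\emptyset$, fix $y\in C(s)$ and define on $\prod_{j\in S}J_j(s)$ the array
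\[
d_s(v_S)\equiv c(s+1,v_S,y_{S^c})-c(s,v_S,y_{S^c}),
\]
where $S^c=\{2,\dots,k\}\setminus S$. Change the coordinates in $S^c$ one at a time. By \eqref{e44}, $d_s(v_S)$ differs from $c(s+1,v')-c(s,v')$ by at most $k\ez$ for $v'\in C(s)$. Also $\|d_s\|_\infty\le2\|c\|_\infty$ and $W_{d_s}(2\ez)\le W$.

By induction, $d_s$ is approximated by a sum of strings $F_{s,n}$. Adding zero strings, we may assume that their number does not depend on $s$. For each $n$, the array
\[
\sum_sF_{s,n}(v_S)\,\one\{v_1>s\}\prod_{j\in S^c}\one_{J_j(s)}(v_j)
\]
is a string. Each $v'$ lies in at most one $C(s)$, so the sum of these strings approximates $c_{\mathbf p}$ as required.

{\it Case (ii): $p_j=q_j$ for all $j$.} Divide the indices $s$ with $C(s)\neq\emptyset$ into {\it epochs} $[s_r,s'_r]$, $r=1,2,\dots$, as follows. Let $s_r$ be the first such index not yet used, and let $s_r'$ be the last index with $C(s_r)\cap C(s'_r)\ne\emptyset$. Fix $y_r$ in this intersection. Then $y_r\in C(s)$ throughout the epoch, and $C(s_r)\cap C(s_{r+1})=\emptyset$. Hence the interval $\{s:v'\in C(s)\}$ meets at most two epochs, and these are consecutive.

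For fixed $v$, the terms of $c_{\mathbf p}(v)$ from one epoch telescope to a difference $c(s''+1,v')-c(s',v')$, where $v'$ and $y_r$ lie in $C(s)$ for all $s\in[s',s'']$. By \eqref{e44}, replacing $v'$ by $y_r$ changes this difference by at most $k\ez$. Put
\[
\widehat C(s)\equiv(s,L]\times C(s),\qquad E_s\equiv c(s+1,y_r)-c(s_r,y_r)\quad(s_r\le s\le s_r').
\]
Summation by parts shows that $c_{\mathbf p}$ is within $2k\ez$ of
\[
\sum_rE_{s_r'}\one_{\widehat C(s'_r)}+\sum_r\sum_{s_r\le s<s'_r}E_s\big(\one_{\widehat C(s)}-\one_{\widehat C(s+1)}\big).
\]
Here $|E_s|\le2\|c\|_\infty$. The first sum splits into two strings according to the parity of $r$. In the second sum, write $B=\widehat C(s)$ and $B'=\widehat C(s+1)$, with sides $B_l$ and $B'_l$, and use
\[
\one_B-\one_{B'}=\sum_{i=1}^k\one_{B'_1}\otimes\dots\otimes\one_{B'_{i-1}}\otimes\big(\one_{B_i\setminus B_i'}-\one_{B_i'\setminus B_i}\big)\otimes\one_{B_{i+1}}\otimes\dots\otimes\one_{B_k}.
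\]
As $s$ increases, the nonempty intervals $B_i\setminus B'_i$ are strictly increasing, and so are the nonempty intervals $B_i'\setminus B_i$. So the second sum is a sum of $2k$ strings. This completes the induction.

{\it The case $k=2$.} Fix $p$, and now put $C(s)\equiv\{t:h_2(s,t)=p\}$ for $0\le s\le L$. These intervals have the same monotonicity properties as before. Define epochs and points $y_r$ as in Case (ii). For $s\in[s_r,s_r']$ and $t\in C(s)$, let $s^*=s_r'$ if $t\ge y_r$, and $s^*=s_r$ otherwise. Then $t$ and $y_r$ both lie in $C(s)\cap C(s^*)$. By \eqref{e44}, $c(s,t)$ is within $\ez$ of
\[
c(s,y_r)+\big(c(s^*,t)-c(s^*,y_r)\big).
\]
The first term is constant on the columns $\{s\}\times C(s)$, so it defines a string. The second is constant on the rows $\{s\in[s_r,s_r']:t\in C(s)\}\times\{t\}$. For $r$ of fixed parity these rows, ordered first by $r$ and then by $t$, form a monotone sequence, because
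\[
\max C(s'_r)\le\max C(s_{r+1})<\min C(s_{r+2}).
\]
So three strings suffice on each of the at most $2W+1$ level sets of $h_2$. The level sets are disjoint, so the total error is at most $\ez$.
\end{proof}

\begin{lem}\label{l44}
Let $\theta$ be as in Theorem \ref{t2}. There are $q\in(0,1)$ and $\kappa>0$ with the following property. If $c$ is an array with $\|c\|_\infty\le\delta\le1$ and $W_c(\ez)\le K\ez^{-\theta}$ for $0<\ez\le1$, then $c=\sum_nF_n$, where the $F_n$ are strings and
\[
\sum_n\|F_n\|^q_\infty\le C(k,\theta,K)\,\delta^\kappa.
\]
\end{lem}

\begin{proof}
With $a,a'$ as in Lemma \ref{l43}, the assumption on $\theta$ gives $\theta(a^2+a')<1$. Choose $q<1$ with $\kappa\equiv q(1-a'\theta)-a^2\theta>0$. Let $c_n$ be the approximation given by Lemma \ref{l43} for $\ez_n\equiv2^{-n}\delta$. It is a sum of $O(\ez_n^{-a\theta})$ strings, and $\|c-c_n\|_\infty\ls\ez_n^{1-a'\theta}$. By Lemma \ref{l42} and subadditivity,
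\[
W_{c_{n+1}-c_n}(0)\ls\ez_n^{-a\theta}.
\]
Now apply Lemma \ref{l43} with $\ez=0$. It shows that $c_{n+1}-c_n$ is exactly a sum of $O(\ez_n^{-a^2\theta})$ strings of size $O(\ez_n^{1-a'\theta})$. These contribute $O(\ez_n^\kappa)$ to the sum of $q$-th powers. The strings of $c_0$ contribute $O(\delta^{q-a\theta})=O(\delta^\kappa)$. Since $c=c_0+\sum_n(c_{n+1}-c_n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
{\it Step 1. From $m$ to arrays.} We first work in one factor $\rr^n$ and omit its index. Take $\tilde\psi\in C_c^\infty(\rr^n\setminus\{0\})$ equal to $1$ on $\supp\psi_0$. For $f\in C^\infty(\rr^n\setminus\{0\})$, expand $\tilde\psi\,(f-f(\xi^\circ))$ in a Fourier series $\sum_{\nu\in\zz^n}\Lambda_\nu(f)e_\nu$ on a large fixed cube. Add an index $*$, with $|*|\equiv0$, $\Lambda_*(f)\equiv f(\xi^\circ)$ and $e_*\equiv1$. Then
\[
\psi_0f=\sum_\nu\Lambda_\nu(f)\,\psi_0e_\nu.
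\]
The $\Lambda_\nu$ are measures on $\supp\tilde\psi$ with uniformly bounded variation. They have total mass zero for $\nu\ne*$.

For $s\in\zz$ define
\[
\chi^\nu_{2s}\equiv(\psi_0e_\nu)((A^*)^{-s}\cdot),\qquad\chi^\nu_{2s+1}\equiv\psi_s-\chi^\nu_{2s},\qquad\Lambda_{\nu,2s}(f)\equiv\Lambda_\nu\big(f((A^*)^s\cdot)\big).
\]
Put $\Lambda_{\nu,2s+1}\equiv0$ for $\nu\ne*$, and $\Lambda_{*,2s+1}\equiv\Lambda_{*,2s}$. Since $\chi^*_{2s+1}=0$, we have
\[
\psi_sf=\sum_\nu\sum_{r\in\{2s,2s+1\}}\Lambda_{\nu,r}(f)\chi^\nu_r.
\]
The total mass of $\Lambda_{\nu,r}$ does not depend on $r$.

Apply this in every factor. For $\nu=(\nu_1,\dots,\nu_k)$ and an array $F$, put
\[
c^\nu(v)\equiv\Big(\bigotimes_l\Lambda_{\nu_l,v_l}\Big)(m),\qquad\mu^\nu[F]\equiv\sum_vF(v)\bigotimes_l\chi^{\nu_l}_{v_l}.
\]
With each $c^\nu$ restricted to $[-2L,2L+1]^k$, we obtain
\begin{equation}\label{e45}
m_L\equiv m\cdot\bigotimes_l\sum_{|s|\le L}\psi^{(l)}_s=\sum_\nu\mu^\nu[c^\nu].
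\end{equation}
Integration by parts gives $\|c^\nu\|_\infty\le C_N(1+|\nu|)^{-N}$ for every $N$. After multiplying $m$ by a constant, we may also assume that $\|c^\nu\|_\infty\le1$.

The number $D_{ij}c^\nu(u,v)$ is the integral of $m$ against a tensor product of measures of bounded variation, whose $i$-th and $j$-th factors have mass zero. So it is also an integral of $D_{ij}m$. The relevant scales lie within $O(1)$ of the rectangle spanned by $(u_i/2,u_j/2)$ and $(v_i/2,v_j/2)$. By thinning,
\[
W_{c^\nu}(\ez)\le C\big(W_m(\ez/C)+1\big)\ls\ez^{-\theta}\qquad(0<\ez\le1),
\]
uniformly in $\nu$ and $L$.

{\it Step 2. Strings.} We claim that for every string $F=\sum\gamma_n\one_{B_n}$,
\begin{equation}\label{e46}
\|T_{\mu^\nu[F]}\|_w\ls(1+|\nu|)^{kM}\|F\|_\infty.
\end{equation}
The boxes $B_n$ and $B_{n+1}$ are disjoint, so their sides are disjoint in some coordinate $i(n)$. Sorting the boxes by $i(n)$ splits $F$ into $k$ strings, each having strictly increasing sides in one coordinate. By symmetry, let this be the first coordinate. Such a string has the form
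\[
\gamma(v_1)\prod_{l\ge2}\one\{g_l(v_1)<v_l\le g'_l(v_1)\},
\]
with $g_l$ and $g'_l$ nondecreasing on the support of $\gamma$.

In each factor, $\sum_{g<r\le g'}\chi^\nu_r=\Phi_{g'}-\Phi_g$, where $\Phi_{2s}\equiv\varphi_s+\chi^\nu_{2s}$ and $\Phi_{2s+1}\equiv\varphi_{s+1}$. After rescaling by $(A^*)^{\lfloor r/2\rfloor}$, the functions $\chi^\nu_r$ and $\Phi_r$ have the supports required of $p_s$ and $\Phi_{l,s}$ in Lemma \ref{l41}, and their $C^M$ norms are $O((1+|\nu|)^M)$. Expand the product and separate even from odd $v_1$. This gives $2^k$ multiples of multipliers of the form \eqref{e41}, and \eqref{e46} follows.

{\it Step 3. Summation.} Apply Lemma \ref{l44} to each $c^\nu$. By \eqref{e45}, \eqref{e46} and \eqref{e22},
\[
\|T_{m_L}\|_w^q\ls\sum_\nu(1+|\nu|)^{kMq}\|c^\nu\|_\infty^\kappa\ls1,
\]
uniformly in $L$. For $f\in L^2$ we have $T_{m_L}f\to T_mf$ in $L^2$. Passing to an almost everywhere convergent subsequence and using Fatou's lemma, we get $\|T_m\|_w<\infty$.
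\end{proof}

\section{Proof of Theorem \ref{t3}}

We use the following facts about $\rr^\rr_{\rm an}$; see \cite{m,dm}. The structure contains all semialgebraic sets and all powers $x\mapsto x^r$, $r\in\rr$. Definability is preserved by first order formulas, and hence by suprema and infima. Moreover:
\begin{itemize}
\item[(T1)] from a definable family of nonempty sets one can select points definably;
\item[(T2)] a definable function of $t$ is either zero for large $t$ or asymptotic to $ct^r$ as $t\to\infty$, with $c\ne0$ and $r\in\rr$;
\item[(T3)] in a definable family of such functions, only finitely many exponents $r$ occur.
\end{itemize}

Let $m$ be a tame product multiplier and fix $i\ne j$. On $\Omega\times\Omega\subset\rr^{2k}$ put
\[
X_\ez\equiv\{|D_{ij}m|>\ez\},\qquad d(x,x')\equiv\max_l\big|\log|x_l/x'_l|\big|.
\]
The function $\exp d$ is semialgebraic. The distance to the empty set is $\infty$.

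\begin{lem}\label{l51}
For every sufficiently small $\ez_0>0$ there is a constant $C$ such that $d(x,X_{\ez_0})\le C\log(2/\ez)$ whenever $0<\ez\le1$ and $x\in X_\ez$.
\end{lem}

\begin{proof}
Call a pair $0<\ez<\ez'$ {\it exceptional} if $d(\cdot,X_{\ez'})$ is unbounded on $X_\ez$. By (T1), there is a definable family of curves $x(t)\in X_\ez$, indexed by the exceptional pairs, with $d(x(t),X_{\ez'})\ge\log t$. By (T2) and (T3), each of them stays at bounded distance from $t^a\equiv(t^{a_l})_l$ for large $t$, where $a$ ranges over a finite subset of $\rr^{2k}$.

For each of these $a$, let $\ez_a$ be the supremum of those $\ez$ for which $d(t^a,X_\ez)$ is bounded as $t\to\infty$. An exceptional pair with exponent $a$ satisfies $\ez\le\ez_a\le\ez'$. So the $\ez_a$ are positive, and if $\ez_0$ is smaller than all of them, no pair $(\ez,\ez_0)$ is exceptional. Then $\sup_{x\in X_\ez}\exp d(x,X_{\ez_0})$ is a finite, monotone, definable function of $\ez$. By (T2), it is at most $(2/\ez)^C$.
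\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Let $\ez_0>0$ be smaller than the modulus of every nonzero mixed difference of $c$. By \eqref{e23}, $W_c(0)\le W_{m_c}(\ez_0)$. So Theorem \ref{t1} gives the necessity.

Conversely, $\sum_s\psi^{(l)}_s=1$, and $\psi^{(l)}_s$ is supported at the scales $s$ and $s+1$. Hence a rectangle that is $0$-active for $m_c$ becomes $0$-active for $c$ when it is enlarged by $1$. By thinning, $W_{m_c}(0)\le3(W_c(0)+1)$, and Theorem \ref{t2} applies.

(ii) Choose $\ez_0\le1$ as in Lemma \ref{l51} for all pairs $(i,j)$. That lemma and thinning give
\[
W_m(\ez)\ls\big(W_m(\ez_0)+1\big)\log(2/\ez).
\]
So (b) is equivalent to $W_m(\ez_0)<\infty$. By Theorem \ref{t1}, (a) implies (b). By Theorem \ref{t2}, (b) implies (a) and the weighted estimates. It remains to show that (c) is equivalent to $W_m(\ez_0)<\infty$.

Suppose that (c) fails for $(i,j)$, and let $N$ be given. The set $\Gamma_{ij}$ is invariant under positive dilations. Either it contains a point with $a_ia_j<0$, or it contains infinitely many rays in one open quadrant where $a_ia_j>0$. In the first case take multiples of that point. In the second take points on different rays with $|a_i+a_j|=1$. Either way, we obtain $N$ vectors $a$ with $D_{ij}m^a\not\equiv0$, along which $a_i$ strictly increases and $a_j$ strictly decreases.

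For each of these vectors there are $\xi,\eta$ and $\ez>0$ such that $(t^a\xi,t^a\eta)\in X_\ez$ for large $t$. By Lemma \ref{l51}, there is an $\ez_0$-active rectangle within bounded distance of the point $(a_i,a_j)\log_2t$. For large $t$ these $N$ rectangles form an antichain. Thus $W_m(\ez_0)=\infty$.

Now suppose that (c) holds. Fix $(i,j)$, and let $\Lambda\supset\Gamma_{ij}$ be a nonempty finite union of lines as in (c). For $(\xi,\eta)\in\Omega\times\Omega$, let $R(\xi,\eta)$ be the real rectangle spanned by $(\log|\xi_i|,\log|\xi_j|)$ and $(\log|\eta_i|,\log|\eta_j|)$. A fixed neighborhood of a line whose slope is not negative meets only boundedly many members of an antichain. So it suffices to show that ${\rm dist}(R(\xi,\eta),\Lambda)$ is bounded on $X_{\ez_0}$.

The exponential of this distance is definable. If it is unbounded, (T1) gives a definable curve $(\xi(t),\eta(t))\in X_{\ez_0}$ on which the distance is at least $\log t$. By (T2), the sides of $R(\xi(t),\eta(t))$ have length $O(\log t)$.

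Call a pair $(\xi,\eta)$ {\it short} if $1/2\le|\eta_l/\xi_l|\le2$ for all $l$. Let $E(t)$ be the supremum of $|D_{ij}m|$ over the short pairs whose rectangles lie in $R(\xi(t),\eta(t))$. Mixed differences add under subdivision, so $E(t)\gtrsim(\log t)^{-2}$ for large $t$. As $E$ is definable, (T2) shows that $E(t)>\ez'$ for some $\ez'>0$ and all large $t$.

By (T1), we may therefore replace the curve by a definable curve of short pairs in $X_{\ez'}$, whose rectangles are still at distance at least $\log t$ from $\Lambda$. By (T2),
\[
\xi_l(t)\sim c_lt^{a_l},\qquad\eta_l(t)\sim c'_lt^{a_l},
\]
with $c_l,c_l'\ne0$, and $(a_i,a_j)\notin\Lambda$. By Definition \ref{d1}, $m$ is Lipschitz in the variables $\log|\xi_l|$ on each orthant. Letting $t\to\infty$, we get $|D_{ij}m^a(c,c')|\ge\ez'$. Hence $(a_i,a_j)\in\Gamma_{ij}\subset\Lambda$, a contradiction.
\end{proof}

\end{document}
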